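\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amssymb,amsmath,enumerate}
\usepackage[mathscr]{euscript}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prp}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\supp}{supp}

\newcommand{\cond}[1]{\parbox{0.84\linewidth}{\itshape #1}}
\newcommand\Xs{\mathscr{X}}
\newcommand\Ms{\mathscr{M}}
\newcommand\Ks{\mathscr{K}}
\newcommand\Ns{\mathscr{N}}
\newcommand\Fc{\mathcal{F}}
\newcommand\Lc{\mathcal{L}}
\newcommand\Rc{\mathcal{R}}
\newcommand\Pf{\mathfrak{P}}
\newcommand\Sv{\mathsf{S}}
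\newcommand\PP{\mathbb{P}}
\newcommand\EE{\mathbb{E}}
\newcommand\TT{\mathbb{T}}
\newcommand\Zp{\mathbb{Z}_+}
\newcommand\Pb{\mathbf{P}}
\newcommand\Eb{\mathbf{E}}
\newcommand\Mb{\mathbf{M}}
\newcommand\Zb{\mathbf{Z}}
\newcommand\ol{\overline}
\newcommand\wh{\widehat}
\newcommand\p{\partial}
\newcommand\ka{\kappa}
\newcommand\la{\lambda}
\newcommand\ph{\varphi}
\newcommand\ep{\varepsilon}

\begin{document}

\title[Branching Markov chains beyond $L\log L$]{Limit distributions of branching Markov chains beyond the $L\log L$ condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the families of supercritical offspring distributions with finite means for which the empirical distributions of a branching Markov chain always converge almost surely in any compactification in which the underlying chain converges. If the displacement of the children may depend on their number, the necessary and sufficient condition is a common mean together with a weak form of the uniform $L\log L$ condition. For independent displacement it is a Dini condition on the differences of the Laplace transforms. With independent displacement and a single supercritical offspring distribution no moment condition is needed, and the mean may be infinite. Dirichlet regularity is not required in any of these results. For branching random walks on non-elementary hyperbolic groups a finite mean suffices, whatever the dependence between branching and displacement.
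\end{abstract}


\maketitle

\setcounter{section}{-1}
\section{Introduction}

A branching population which spreads over an infinite state space can be observed at infinity in two ways. One may ask which boundary points are approached by at least some particles. This leads to limit sets, studied on trees by \textsc{Liggett} \cite{L} and \textsc{Hueter -- Lalley} \cite{HL}, and on hyperbolic groups by \textsc{Sidoravicius -- Wang -- Xiang} \cite{SWX}. One may also ask where the bulk of the population goes. This leads to the random limit measures constructed by \textsc{Kaimanovich -- Woess} \cite{KW} and, independently, by \textsc{Candellero -- Hutchcroft} \cite{CH}. Later work concerns the relation with Martin boundaries (\textsc{Bertacchi -- Candellero -- Zucca} \cite{BCZ}), quantitative limit theorems and entropy (\textsc{Kaiser -- Kl\"otzer -- Sava-Huss} \cite{KKS}, \textsc{Brieussel -- Kaiser -- Kl\"otzer -- Sava-Huss} \cite{BKKS}), and hyperbolic branching Brownian motion (\textsc{Geldbach} \cite{Ge}).

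Both constructions of the limit measures divide the population by its expected size. For this reason both need an $L\log L$ hypothesis, as in the theorem of \textsc{Kesten -- Stigum} \cite{KS}. The empirical distributions themselves make sense without any such hypothesis, and our purpose is to find out what their convergence really requires.

\begin{dfn} \label{dfn:bmc}
Let $\Xs$ be a countable set, and let $\Ms$ be the set of \emph{populations}, i.e., of finitely supported functions $m:\Xs\to\Zp$. The size of $m$ is $\|m\|=\sum_x m(x)$.

\smallskip
(a) A \emph{branching Markov chain} $\Mb=(M_n)$ is given by \emph{branching distributions} $\Pi_x\in\Prob(\Ms)$, $x\in\Xs$. At each step every particle is replaced by its children, who form a $\Pi_x$-distributed population if the particle is at $x$. Different particles act independently. The law $\pi_x$ of the number of children is the \emph{offspring distribution} at $x$, and $\ol\pi_x$ is its mean.

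\smallskip
(b) If $0<\ol\pi_x<\infty$ for all $x$, the \emph{underlying chain} $(X_n)$ has the transition operator $P$ with the transition probabilities $p_x=\ol\pi_x^{\,-1}\sum_m\Pi_x(m)\,m$.

\smallskip
(c) The chain has \emph{independent displacement} if, given their number, the children of a particle at $x$ are placed independently according to a fixed $p_x\in\Prob(\Xs)$. In this case the $p_x$ define the underlying chain even when $\ol\pi_x=\infty$.
\end{dfn}

We put $\wh m=m/\|m\|$ for $m\ne0$, and $\wh 0=0$. Our subject is the sequence of \emph{empirical distributions} $\wh M_n$ on the \emph{survival event}
$$
\Sv=\{Z_n>0\text{ for all }n\}\;,\qquad\text{where } Z_n=\|M_n\|\;.
$$

\begin{dfn} \label{dfn:comp}
A \emph{compactification} is a compact metrisable space $\ol\Xs=\Xs\cup\p\Xs$ which contains $\Xs$ as a dense open discrete subset. It is \emph{stochastically resolutive} if, from every starting point $x$, the underlying chain almost surely has a limit $X_\infty\in\p\Xs$. The law of $X_\infty$ is the \emph{hitting distribution} $\ka_x$. The compactification is \emph{Dirichlet regular} if each continuous function on $\p\Xs$ has a unique continuous extension to $\ol\Xs$ which is $P$-harmonic on $\Xs$.
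\end{dfn}

Kaimanovich and Woess \cite[Section 3.3]{KW} consider chains without extinction, with $\ol\pi_x\equiv\rho>1$, and with an irreducible transient underlying chain. They assume the \emph{uniform $L\log L$ condition}: all $\pi_x$ are stochastically dominated by one distribution $\pi$ with $\sum_k\pi(k)\,k\log k<\infty$. They prove that the population averages of the hitting distributions converge almost surely, and that $\wh M_n$ converges if the compactification is Dirichlet regular. Candellero and Hutchcroft \cite[Theorem 1.1]{CH} do not need Dirichlet regularity. They treat the Martin compactification, for independent displacement and a single offspring distribution which satisfies the $L\log L$ condition.

One might hope that $\wh M_n$ converges whenever the underlying chain does. We show that this is true for independent displacement with a single offspring distribution, that it is false in general, and we locate the dividing line. It is described by two conditions on a set $\Pf$ of offspring distributions with $1<\ol\pi<\infty$ for all $\pi\in\Pf$. Write $\Lc_\pi(s)=\sum_k\pi(k)e^{-sk}$.
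\begin{equation} \label{WL} \tag{WL}
\cond{All $\pi\in\Pf$ have the same mean $\rho$, and
$\displaystyle\int_1^\infty\sup_{\pi\in\Pf}\,\sum_{k>t}k\,\pi(k)\;\frac{dt}{t}<\infty$.}
\end{equation}
\begin{equation} \label{LC} \tag{LC}
\cond{The Laplace transforms are close:
$\displaystyle\int_0^1\sup_{\pi,\pi'\in\Pf}\bigl|\Lc_\pi(s)-\Lc_{\pi'}(s)\bigr|\;\frac{ds}{s^2}<\infty$.}
\end{equation}
Condition \eqref{WL} is strictly weaker than the uniform $L\log L$ condition with a common mean. Condition \eqref{LC} is weaker still, and it is void if $\Pf$ has one element.

Our main result, Theorem \ref{thm:main}, concerns almost sure convergence of $\wh M_n$ on $\Sv$ in every stochastically resolutive compactification. It says that this convergence holds
\begin{itemize}
\item for all branching Markov chains with offspring distributions in $\Pf$ \emph{if and only if} \eqref{WL} holds;
\item for all such chains with independent displacement \emph{if and only if} \eqref{LC} holds.
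\end{itemize}

In Section \ref{sec:basic} we compare the two conditions and reduce both to one Dini condition on the branching distributions. The latter also covers independent displacement with a single offspring distribution of infinite mean.

In Section \ref{sec:conv} we prove convergence under the Dini condition (Theorem \ref{thm:conv}). The point is to work with $\wh M_n$ directly: its conditional expectations follow the underlying chain up to summable errors. Extinction is allowed, and irreducibility is not used. Under \eqref{WL} we also recover the conclusions of \cite{KW} on $\rho^{-n}M_n$, now without Dirichlet regularity (Theorem \ref{thm:mart}).

Section \ref{sec:sharp} contains the converse statements. The counterexamples have irreducible transient underlying chains and Dirichlet regular compactifications, and convergence fails in them even in law. Note that Theorem \ref{thm:main} is about all chains with given offspring distributions, and an individual chain may well converge when the conditions fail. Section \ref{sec:groups} provides a large class of such chains: for branching random walks on non-elementary hyperbolic groups, and on other groups with a convergence action on the boundary, a finite mean is enough (Theorem \ref{thm:groups}).

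\section{Basic notions} \label{sec:basic}

\subsection{Notation}

We write $\langle\theta,f\rangle$ for the integral of $f$ with respect to $\theta$, and $\|\theta\|=\sum_x|\theta(x)|$ for a signed measure $\theta$ on $\Xs$. Sums and products over $x\in m$ count multiplicities. The law of the branching chain issued from a population $m$ is $\PP_m$, with expectation $\EE_m$, and the subscript $x$ stands for one particle at $x$. When the subscript is omitted, the initial population is arbitrary, fixed and non-empty. We put $\Fc_n=\sigma(M_0,\dots,M_n)$. The symbols $\Pb_x,\Eb_x$ refer to the underlying chain.

Following \cite{KW}, a compact \emph{$P$-stationary space} is a compact metrisable space $\Ks$ with measures $\ka_x\in\Prob(\Ks)$ such that $\ka_x=\sum_yp_x(y)\ka_y$ for all $x\in\Xs$. The boundary of a stochastically resolutive compactification, with its hitting distributions, is an example. For a finite measure $\theta$ on $\Xs$ we put $\ka_\theta=\sum_x\theta(x)\ka_x$. For $\ph\in C(\Ks)$ the function $f^\ph(x)=\langle\ka_x,\ph\rangle$ is bounded and $P$-harmonic, and $\langle\ka_\theta,\ph\rangle=\langle\theta,f^\ph\rangle$.

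\subsection{The conditions on the offspring distributions}

Let $\Pf$ be a non-empty set of distributions with $1<\ol\pi<\infty$, and put
$$
T(t)=\sup_{\pi\in\Pf}\sum_{k>t}k\,\pi(k)\;,\qquad
d(s)=\sup_{\pi\in\Pf}\sum_kk\,\pi(k)\,(1-e^{-sk})\;.
$$
The function $d$ is non-decreasing. If $\Pf=\{\pi\}$, then \eqref{WL} is the usual $L\log L$ condition, because $\int_1^\infty T(t)\,dt/t=\sum_k\pi(k)\,k\log k$.

\begin{lem} \label{lem:cond}
\begin{enumerate}[{\rm (i)}]
\item Condition \eqref{WL} implies that $\int_0^1d(s)\,ds/s<\infty$, and hence that $d(0+)=0$.
\item Condition \eqref{LC} implies that all $\pi\in\Pf$ have the same mean.
\item Condition \eqref{WL} holds if and only if \eqref{LC} holds and some $\pi\in\Pf$ satisfies the $L\log L$ condition.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Since $1-e^{-sk}\le\min(1,sk)$, we have $d(s)\le s\int_0^{1/s}T(t)\,dt$. As $T\le\rho$,
$$
\int_0^1d(s)\,\frac{ds}{s}\le\int_0^\infty T(t)\min(1,1/t)\,dt<\infty\;.
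$$

(ii) This is because $|\Lc_\pi(s)-\Lc_{\pi'}(s)|/s\to|\ol\pi-\ol\pi'|$ as $s\to0$.

(iii) Under either hypothesis there is a common mean $\rho$. The remainders
$$
\Rc_\pi(s)=\Lc_\pi(s)-1+\rho s=\sum_k\pi(k)\,(e^{-sk}-1+sk)
$$
have the same differences as the Laplace transforms. We have $e^{-u}-1+u\le u(1-e^{-u})$ for $u\ge0$, and $e^{-u}-1+u\ge u/e$ for $u\ge1$. Therefore
$$
e^{-1}s\,T(1/s)\le\sup_{\pi\in\Pf}\Rc_\pi(s)\le s\,d(s)\;.
$$
Together with (i), this shows that \eqref{WL} is equivalent to $\int_0^1\sup_\pi\Rc_\pi(s)\,ds/s^2<\infty$. The latter holds if and only if it holds for one $\pi\in\Pf$ and \eqref{LC} is satisfied.
\end{proof}

\begin{ex}
Suppose that the members of $\Pf$ have a common mean. If they are dominated by a distribution $\pi$ with the $L\log L$ property, then $T(t)\le\sum_{k>t}k\,\pi(k)$, so that \eqref{WL} holds. The converse is false. For $j\ge3$ let $\pi^{(j)}$ have mass $w_j=1/(j\log^2j)$ at $j$, with the remaining mass distributed on $\{1,2\}$ so that the mean is $2$. Then $T(t)\le1/\log^2t$ for $t\ge3$, and \eqref{WL} holds. However, any dominating distribution $\pi$ has
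$$
\sum_k\pi(k)\,k\log k\ge\sum_j\pi[j,\infty)\log j\ge\sum_{j\ge3}w_j\log j=\infty\;.
$$
Condition \eqref{LC} does not restrict the tails beyond finiteness of the mean. For instance, it holds for any set of distributions which have the same mean and coincide outside a fixed finite set, since their Laplace transforms differ by $O(s^2)$.
\end{ex}

\subsection{Tilted barycentres}

Put $\Lc_x=\Lc_{\pi_x}$ and $\psi_x=-\log\Lc_x$. The function $\psi_x$ is concave, with $\psi_x(0)=0$ and $\psi_x'(0+)=\ol\pi_x$. For $s>0$ the \emph{tilted barycentre}
$$
b_x^s=\frac1{\Lc_x(s)}\sum_{m\in\Ms}\Pi_x(m)\,e^{-s\|m\|}\,m
$$
is a measure on $\Xs$ of finite mass $\|b_x^s\|=\psi_x'(s)$, even if $\ol\pi_x=\infty$. We shall work under the following \emph{Dini condition} with respect to a Markov operator $P$ on $\Xs$.
\begin{equation} \label{DC} \tag{DC}
\cond{There are $s_0>0$ and a measurable function $r:(0,s_0]\to(0,\infty)$ such that $\gamma=\inf_x\psi_x'(s_0)>1$, and $\ep(s)=\sup_x\bigl\|b_x^s/r(s)-p_x\bigr\|$ satisfies $\int_0^{s_0}\ep(s)\,ds/s<\infty$.}
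\end{equation}

\begin{prp} \label{prp:dc}
Condition \eqref{DC} holds with respect to the underlying chain in each of the following cases:
\begin{enumerate}[{\rm (1)}]
\item the offspring distributions satisfy \eqref{WL};
\item the displacement is independent, and the offspring distributions satisfy \eqref{LC};
\item the displacement is independent, and $\pi_x\equiv\pi$ with $1<\ol\pi\le\infty$.
\end{enumerate}
\end{prp}

\begin{proof}
(1) The measure $\Lc_x(s)\,b_x^s$ is dominated by $\rho\,p_x$, and their masses differ by at most $d(s)$. Further, $\|b_x^s-\Lc_x(s)\,b_x^s\|=(1-\Lc_x(s))\,\psi_x'(s)\le\rho^2s$. Thus
\begin{equation} \label{eq:wl}
\psi_x'(s)\ge\rho-d(s)\qquad\text{and}\qquad\|b_x^s-\rho\,p_x\|\le d(s)+\rho^2s\;.
\end{equation}
By Lemma \ref{lem:cond}(i) we can take $r\equiv\rho$ and any sufficiently small $s_0$.

(2) Independent displacement gives $b_x^s=\psi_x'(s)\,p_x$. Let $\rho$ be the common mean, and put
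$$
\ell^+(s)=\sup_x\psi_x(s)/s\;,\qquad\ell^-(s)=\inf_x\psi_x(s)/s\;.
$$
These functions are non-increasing with values in $[0,\rho]$, and $\ell^+(0+)=\rho$. For $s\le1$ we have $\Lc_x(s)\ge e^{-\rho}$, whence $|\psi_x(s)-\psi_y(s)|\le e^\rho|\Lc_x(s)-\Lc_y(s)|$. So \eqref{LC} gives $\int_0^1(\ell^+-\ell^-)(s)\,ds/s<\infty$, and in particular $\ell^-(0+)=\rho$. By concavity,
$$
2\ell^-(2s)-\ell^+(s)\le\frac{\psi_x(2s)-\psi_x(s)}{s}\le\psi_x'(s)\le\ell^+(s)\;.
$$
Hence $\gamma>1$ for a sufficiently small $s_0$. With $r=\ell^+$, which exceeds $1$ on $(0,s_0]$, we get
$$
\ep(s)\le2\bigl(\ell^+(s)-\ell^-(s)\bigr)+2\bigl(\ell^-(s)-\ell^-(2s)\bigr)\;.
$$
The second term is integrable as well, because for $0<\delta<1$
$$
\int_\delta^1\bigl(\ell^-(s)-\ell^-(2s)\bigr)\frac{ds}s\le\int_\delta^{2\delta}\ell^-(s)\,\frac{ds}s\le\rho\log2\;.
$$

(3) Here $\psi_x=\psi$ does not depend on $x$, and $\psi'(0+)>1$. With $r=\psi'$ we have $\ep\equiv0$.
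\end{proof}

\begin{rem}
In cases (2) and (3) we only used the identity $b_x^s=\psi_x'(s)\,p_x$. It holds whenever a family of $k$ children has expectation $k\,p_x$ for every $k$, so that siblings need not move independently of each other.
\end{rem}

\section{Topological convergence of populations} \label{sec:conv}

\subsection{An asymptotic mean value property}

\begin{prp} \label{prp:mean}
Assume \eqref{DC}. Then
\begin{equation} \label{eq:green}
\sum_{n\ge0}\EE\bigl(Z_ne^{-sZ_n}\bigr)\le\frac{\gamma}{(\gamma-1)\,s}\qquad\forall\,s\in(0,s_0]\;,
\end{equation}
so that $Z_n\to\infty$ almost surely on $\Sv$. Moreover,
\begin{equation} \label{eq:mean}
\sum_{n\ge0}\EE\,\bigl\|\EE\bigl(\wh M_{n+1}\,|\,\Fc_n\bigr)-\wh M_nP\bigr\|<\infty\;.
\end{equation}
\end{prp}

\begin{proof}
For $0<\sigma\le s_0$ concavity gives $\psi_x(\sigma)\ge\gamma\sigma$, whence $\EE(e^{-\sigma Z_{n+1}}|\Fc_n)\le e^{-\gamma\sigma Z_n}$. Therefore
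$$
\EE e^{-\sigma Z_n}-\EE e^{-\sigma Z_{n+1}}
\ge\EE\bigl(e^{-\sigma Z_n}-e^{-\gamma\sigma Z_n}\bigr)
\ge(\gamma-1)\,\sigma\,\EE\bigl(Z_ne^{-\gamma\sigma Z_n}\bigr)\;.
$$
The left-hand sides add up to at most $1$, and $\sigma=s/\gamma$ yields \eqref{eq:green}. In particular $Z_ne^{-s_0Z_n}\to0$ almost surely, so that $Z_n\to\infty$ on $\Sv$.

Now let $m\ne0$. Since the particles of $m$ reproduce independently,
$$
\EE_m\bigl(M_1e^{-sZ_1}\bigr)=\prod_{x\in m}\Lc_x(s)\cdot\sum_{x\in m}b_x^s\;.
$$
We write this measure as $w_m(s)\,q_m^s$, where $w_m(s)=\EE_m(Z_1e^{-sZ_1})$ is its mass, and the probability measure $q_m^s$ is the normalisation of $\sum_{x\in m}b_x^s$. For any finite measure $b\neq0$ and any probability measure $p$ one has $\bigl\|b/\|b\|-p\bigr\|\le2\|b-p\|$. Taking $b=\sum_{x\in m}b_x^s/(\|m\|\,r(s))$ and $p=\wh mP$, we obtain
$$
\|q_m^s-\wh mP\|\le2\ep(s)\qquad\forall\,s\in(0,s_0]\;.
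$$
The formula $1/k=\int_0^\infty e^{-sk}\,ds$ gives
$$
\EE_m\wh M_1=\int_0^\infty w_m(s)\,q_m^s\,ds\;,\qquad\int_0^\infty w_m(s)\,ds=\PP_m(Z_1>0)\;,
$$
and $\int_{s_0}^\infty w_m(s)\,ds=\EE_m(e^{-s_0Z_1};Z_1>0)\le w_m(s_0)$. Consequently,
\begin{equation} \label{eq:step}
\bigl\|\EE_m\wh M_1-\wh mP\bigr\|\le\PP_m(Z_1=0)+2w_m(s_0)+2\int_0^{s_0}\ep(s)\,w_m(s)\,ds\;.
\end{equation}
For $m=0$ the left-hand side vanishes. Apply \eqref{eq:step} to $m=M_n$ on $\{Z_n>0\}$, take expectations and sum over $n$. The first terms add up to the extinction probability. For the other two we use \eqref{eq:green}, since $\EE\,w_{M_n}(s)=\EE(Z_{n+1}e^{-sZ_{n+1}})$. So the sum in \eqref{eq:mean} is at most
\[
1+\frac{2\gamma}{\gamma-1}\left(\frac1{s_0}+\int_0^{s_0}\ep(s)\,\frac{ds}s\right)<\infty\;.\qedhere
\]
\end{proof}

\begin{rem}
In case (3) of Proposition \ref{prp:dc}, if $\pi(0)=0$, all terms in \eqref{eq:mean} vanish. This can also be seen by symmetry: the expected share of each particle in the next generation is $1/Z_n$. The use of such shares as martingales, in place of $\rho^{-n}Z_n$, goes back to the work of \textsc{Grey} \cite{Gr} on Galton -- Watson processes.
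\end{rem}

\subsection{A convergence lemma}

The next lemma replaces Dirichlet regularity by a comparison with superharmonic and subharmonic functions. Superharmonic majorants were used for the same purpose by \textsc{Candellero -- Hutchcroft} \cite[Section 3]{CH}. With Section \ref{sec:groups} in mind we allow the transition operator to depend on time.

\begin{lem} \label{lem:conv}
Let $P_0,P_1,\dots$ be Markov operators on $\Xs$, and let $\Pb_{n,x}$ be the law of the associated chain $(X_k)_{k\ge n}$ with $X_n=x$. Let $\theta_n$ be random measures on $\Xs$ of mass at most $1$, adapted to a filtration $(\Fc_n)$, such that
$$
\sum_n\EE\Delta_n<\infty\;,\qquad\text{where }\Delta_n=\bigl\|\EE(\theta_{n+1}|\Fc_n)-\theta_nP_n\bigr\|\;.
$$
Let $f$ be a bounded function on $\Xs$.
\begin{enumerate}[{\rm (i)}]
\item If $f(X_k)$ converges $\Pb_{n,x}$-almost surely for all $n,x$, then $\langle\theta_n,f\rangle$ converges almost surely.
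\item If $f(X_k)\to0$ $\Pb_{n,x}$-almost surely for all $n,x$, then $\langle\theta_n,f\rangle\to0$ almost surely.
\end{enumerate}
\end{lem}

\begin{proof}
By splitting $f$ into its positive and negative parts and rescaling, we may assume that $0\le f\le1$. Put
$$
u_n(x)=\Eb_{n,x}\sup_{k\ge n}f(X_k)\;,\qquad l_n(x)=\Eb_{n,x}\inf_{k\ge n}f(X_k)\;.
$$
Then $l_n\le f\le u_n$, $P_nu_{n+1}\le u_n$ and $P_nl_{n+1}\ge l_n$. Hence $\langle\theta_n,u_n\rangle-\sum_{j<n}\Delta_j$ is a supermartingale, and $\langle\theta_n,l_n\rangle+\sum_{j<n}\Delta_j$ is a submartingale. Both are bounded in $L^1$. Therefore $\langle\theta_n,u_n\rangle$ and $\langle\theta_n,l_n\rangle$ converge almost surely.

Let $g_k=u_k-l_k$ in case (i), and $g_k=u_k$ in case (ii). It remains to show that $\EE\langle\theta_k,g_k\rangle\to0$. Since $0\le g_k\le1$, for $k>n$ we have
$$
\EE\langle\theta_k,g_k\rangle\le\EE\langle\theta_n,P_n\cdots P_{k-1}g_k\rangle+\sum_{j\ge n}\EE\Delta_j\;.
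$$
By the Markov property, $P_n\cdots P_{k-1}g_k(x)$ is the $\Pb_{n,x}$-expectation of the oscillation (resp., of the supremum) of $(f(X_j))_{j\ge k}$. It tends to $0$ as $k\to\infty$. We conclude by letting first $k\to\infty$, with bounded convergence, and then $n\to\infty$.
\end{proof}

\subsection{Population convergence}

\begin{thm} \label{thm:conv}
Suppose that a branching Markov chain satisfies \eqref{DC} with respect to $P$, as it does in cases {\rm (1)}, {\rm (2)} and {\rm (3)} of Proposition \ref{prp:dc}.
\begin{enumerate}[{\rm (I)}]
\item If $(\Ks,\ka)$ is a compact $P$-stationary space, then almost surely on $\Sv$ the averages $\ka_{\wh M_n}$ have a weak* limit $\wh\ka_\Mb\in\Prob(\Ks)$.
\item If $\ol\Xs$ is a stochastically resolutive compactification, and $\wh\ka_\Mb\in\Prob(\p\Xs)$ is the limit in {\rm (I)} for the hitting distributions, then almost surely on $\Sv$
$$
\wh M_n\to\wh\ka_\Mb\qquad\text{weak* in }\Prob\bigl(\,\ol\Xs\,\bigr)\;.
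$$
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{prp:mean}, Lemma \ref{lem:conv} applies to $\theta_n=\wh M_n$ and $P_n=P$.

(I) For $\ph\in C(\Ks)$ the bounded martingale $f^\ph(X_n)$ converges. Hence so does $\langle\ka_{\wh M_n},\ph\rangle=\langle\wh M_n,f^\ph\rangle$, almost surely. On $\Sv$ we are dealing with probability measures, and convergence for all $\ph$ in a countable dense subset of $C(\Ks)$ implies weak* convergence.

(II) Let $\ph\in C(\ol\Xs)$ and $f^\ph(x)=\Eb_x\ph(X_\infty)$. Both $\ph(X_n)$ and the martingale $f^\ph(X_n)$ tend to $\ph(X_\infty)$. By Lemma \ref{lem:conv}(ii), almost surely
$$
\langle\wh M_n,\ph\rangle-\langle\ka_{\wh M_n},\ph\rangle=\langle\wh M_n,\ph-f^\ph\rangle\to0\;.
$$
Again it suffices to let $\ph$ run through a countable dense set.
\end{proof}

\begin{cor} \label{cor:free}
For independent displacement and a single offspring distribution $\pi$ with $1<\ol\pi\le\infty$, conclusions {\rm (I)} and {\rm (II)} hold, and $\EE_x(\wh\ka_\Mb\,|\,\Sv)=\ka_x$ for all $x\in\Xs$.
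\end{cor}

\begin{proof}
Given the genealogical Galton -- Watson tree, each particle of generation $n$ is distributed as $X_n$ under $\Pb_x$. Thus $\EE_x(\langle\wh M_n,f^\ph\rangle\,|\,\Sv)=f^\ph(x)$, and we let $n\to\infty$.
\end{proof}

This applies, in particular, to the Martin compactification of any irreducible transient chain, which is always stochastically resolutive, see \textsc{Woess} \cite[Theorem 24.10]{W00}. If $\ol\pi<\infty$, the theorem of \textsc{Seneta} \cite{Se} and \textsc{Heyde} \cite{He} provides constants $c_n$ such that $Z_n/c_n$ has a finite positive limit almost surely on $\Sv$. Then $M_n/c_n$ converges to a positive multiple of $\wh\ka_\Mb$.

\subsection{The population martingale}

Under \eqref{WL} let $W_\infty$ be the limit of the \emph{population martingale} $W_n=\rho^{-n}Z_n$. The following argument is a variant of the Laplace transform method of \textsc{D'Souza -- Biggins} \cite{DB} and \cite[Section 2]{KW}. General criteria for uniform integrability are due to \textsc{Biggins -- Kyprianou} \cite{BK}.

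\begin{thm} \label{thm:mart}
Under \eqref{WL} the population martingale is uniformly integrable, and $W_\infty>0$ almost surely on $\Sv$. On any compact $P$-stationary space, $\rho^{-n}\ka_{M_n}$ converges almost surely to $\ka_\Mb=W_\infty\,\wh\ka_\Mb$ (which is $0$ off $\Sv$), and $\EE_x\ka_\Mb=\ka_x$. In any stochastically resolutive compactification, $\rho^{-n}M_n\to\ka_\Mb$ almost surely.
\end{thm}

\begin{proof}
For $t>0$ with $d(t)<\rho$ put
$$
\sigma_n=t\rho^{-n}\prod_{k>n}\bigl(1-d(t\rho^{-k})/\rho\bigr)\;.
$$
By monotonicity, $\sum_{k\ge1}d(t\rho^{-k})\le(\log\rho)^{-1}\int_0^td(s)\,ds/s$. So Lemma \ref{lem:cond}(i) shows that $\sigma_n>0$, that $\rho^n\sigma_n\to t$ as $n\to\infty$, and that $\sigma_0/t\to1$ as $t\to0$. By \eqref{eq:wl},
$$
\psi_x(\sigma_{n+1})\ge\sigma_{n+1}\bigl(\rho-d(t\rho^{-n-1})\bigr)=\sigma_n\;.
$$
Hence $e^{-\sigma_nZ_n}$ is a bounded supermartingale, and
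$$
\EE_me^{-tW_\infty}\le e^{-\sigma_0\|m\|}\qquad\forall\,m\in\Ms\;.
$$
It follows that $\EE_mW_\infty\ge(1-e^{-\sigma_0\|m\|})/t$, which tends to $\|m\|$ as $t\to0$. This proves uniform integrability. For a fixed $t$ it also follows that $\PP(W_\infty=0\,|\,\Fc_n)\le e^{-\sigma_0Z_n}$, which tends to $0$ on $\Sv$. By L\'evy's zero-one law, $W_\infty>0$ almost surely on $\Sv$.

The convergence statements follow from Theorem \ref{thm:conv}, as $\rho^{-n}M_n=W_n\wh M_n$. Finally, $\rho^{-n}\langle M_n,f^\ph\rangle$ has $\PP_x$-expectation $f^\ph(x)$ and is dominated by $W_n\sup|\ph|$. Therefore $\EE_x\langle\ka_\Mb,\ph\rangle=\langle\ka_x,\ph\rangle$.
\end{proof}

\begin{ex}
In \cite[Section 2.2]{KW} the question is left open whether, in the absence of extinction, uniform integrability alone forces $W_\infty>0$. It does not. On $\Xs=\Zp$ take independent displacement with $p_x(x+1)=2/3$ and $p_x(\max(x-1,0))=1/3$. Let a particle at $x$ have $1+(x+2)^2$ children with probability $(x+2)^{-2}$, and one child otherwise. The mean is $2$ and the variance is at most $(x+2)^2$. Hence $\EE_x(W_{n+1}-W_n)^2\le2^{-n}(x+n+2)^2$, and $(W_n)$ is bounded in $L^2$. But $X_n/n\to1/3$, so the population remains a single particle forever with probability $\Eb_x\prod_n\bigl(1-(X_n+2)^{-2}\bigr)>0$.
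\end{ex}

\section{Necessity of the conditions} \label{sec:sharp}

\subsection{The characterisation}

Call a branching Markov chain \emph{boundary convergent} if, for every initial population and every stochastically resolutive compactification, the empirical distributions converge weak* almost surely on $\Sv$.

\begin{thm} \label{thm:main}
Let $\Pf$ be a non-empty set of probability measures on $\Zp$ with $1<\ol\pi<\infty$ for all $\pi\in\Pf$.
\begin{enumerate}[{\rm (I)}]
\item All branching Markov chains with offspring distributions in $\Pf$ are boundary convergent if and only if $\Pf$ satisfies \eqref{WL}.
\item All branching Markov chains with offspring distributions in $\Pf$ and independent displacement are boundary convergent if and only if $\Pf$ satisfies \eqref{LC}.
\end{enumerate}
If the respective condition fails, then there is a counterexample with an irreducible transient underlying chain and a Dirichlet regular compactification, in which neither $\EE\wh M_n$ nor $\EE\ka_{\wh M_n}$ converges.
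\end{thm}

In all our counterexamples the underlying chain eventually leaves a certain ray, while a fixed expected share of the population stays on it. We first show that this is enough to destroy convergence.

\subsection{Combs}

Let $\Xs$ consist of the \emph{shaft} $\{o_n:n\ge0\}$ and of the \emph{teeth} $\{(j,n):n>j\}$, $j\ge0$. The \emph{level} is $|o_n|=|(j,n)|=n$, so that each level is finite. A \emph{comb chain} with \emph{exit probabilities} $\la_n\in[0,1]$ is a branching Markov chain on $\Xs$ whose underlying chain has the transition probabilities
$$
p_{o_n}=(1-\la_n)\,\delta_{o_{n+1}}+\la_n\,\delta_{(n,n+1)}\;,\qquad p_{(j,n)}=\delta_{(j,n+1)}\;.
$$

\begin{prp} \label{prp:comb}
Suppose that a comb chain has $1<\ol\pi_x\le R<\infty$ for all $x$, and
\begin{equation} \label{eq:comb}
\sum_n\la_n=\infty\;,\qquad\alpha=\inf_n\EE_{o_0}\wh M_n(o_n)>0\;.
\end{equation}
Then there is a branching Markov chain on $\Xs$ with the same offspring distributions and with an irreducible transient underlying chain, together with a stochastically resolutive and Dirichlet regular compactification, in which neither $\EE_{o_0}\wh M_n$ nor $\EE_{o_0}\ka_{\wh M_n}$ converges. If the comb chain has independent displacement, then so does the new chain.
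\end{prp}

\begin{proof}
Fix $\omega\in\Prob(\Xs)$ with full support, and put $\beta_n=\frac\alpha2(2R)^{-n-1}$. We modify the chain as follows. Each child of a particle at level $n$ is independently, with probability $\beta_n$, \emph{reset} to an $\omega$-distributed position. This preserves the offspring distributions and independence of displacement. The new underlying chain has the transition probabilities $(1-\beta_{|x|})\,p_x+\beta_{|x|}\,\omega$, and is irreducible. The two branching chains issued from $o_0$ can be coupled so as to agree until the first reset. The probability that one ever occurs is at most $\sum_n\beta_nR^{n+1}=\alpha/2$. So the new chain, to which all notation refers from now on, satisfies
\begin{equation} \label{eq:half}
\EE_{o_0}\wh M_n\ge\tfrac\alpha2\,\delta_{o_n}\qquad\forall\,n\;.
\end{equation}

The underlying chain issued from $x$ is ever reset with probability at most $\sum_{k\ge|x|}\beta_k\le1/2$. Thus it is almost surely reset only finitely often. Since $\sum\la_n=\infty$, it eventually runs to infinity along a tooth. In particular, it is transient.

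Put $\Lambda_n=1+\la_0+\dots+\la_{n-1}$ and $\zeta_n=\exp(i\sqrt{\Lambda_n}\,)$. Since $\sqrt{\Lambda_n}$ tends to infinity with increments tending to $0$, every point of the unit circle $\TT$ is a limit point of $(\zeta_n)$. Define $\zeta:\Xs\to\TT$ by $\zeta(o_n)=\zeta_n$ and $\zeta(j,n)=\zeta_j$. Let $\ol\Xs=\Xs\cup\TT$ be the closure of the graph of $\zeta$ in the product of the one-point compactification of $\Xs$ with $\TT$. Thus $x_k\to\xi\in\TT$ if and only if $|x_k|\to\infty$ and $\zeta(x_k)\to\xi$. The $j$-th tooth converges to $\zeta_j$, so this compactification is stochastically resolutive.

Let $J$ be the number of the tooth entered by the chain without resets issued from $o_n$. Then
$$
\Eb(\Lambda_J-\Lambda_n)=\sum_{k\ge n}\la_k\,\Pb(J>k)\le\sum_{k\ge n}\la_k\,\Pb(J\ge k)=\sum_{k\ge n}\Pb(J=k)=1\;,
$$
whence $\Eb|\zeta_J-\zeta_n|\le1/(2\sqrt{\Lambda_n}\,)$. If the chain without resets starts on a tooth, it stays there. Allowing for resets, we get
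\begin{equation} \label{eq:reg}
\Eb_x|X_\infty-\zeta(x)|\le\frac1{2\sqrt{\Lambda_{|x|}}}+2\sum_{k\ge|x|}\beta_k\to0\qquad\text{as }|x|\to\infty\;.
\end{equation}
So for $\ph\in C(\TT)$ the harmonic function $x\mapsto\Eb_x\ph(X_\infty)$ extends $\ph$ continuously. By martingale convergence it is the only such extension. This is Dirichlet regularity.

Suppose that $\EE_{o_0}\wh M_n$ or $\EE_{o_0}\ka_{\wh M_n}$ has a weak* limit $\eta$. Given $\xi\in\TT$, choose $n_k$ with $o_{n_k}\to\xi$. Then $\ka_{o_{n_k}}\to\delta_\xi$ by \eqref{eq:reg}, and \eqref{eq:half} gives $\eta\ge\frac\alpha2\delta_\xi$. This cannot hold for all $\xi\in\TT$, because $\eta$ is finite.
\end{proof}

\subsection{Displacement depending on the number of children}

\begin{prp} \label{prp:dep}
If $\pi$ has mean $\rho\in(1,\infty)$ and $\sum_k\pi(k)\,k\log k=\infty$, then there is a comb chain with $\pi_x\equiv\pi$ which satisfies \eqref{eq:comb}.
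\end{prp}

\begin{proof}
Let $q>0$ be the survival probability of the Galton -- Watson process with offspring distribution $\pi$. Put $t_n=C\rho^{2n}$, where $C$ is so large that $\sum_n\rho^{n+1}/t_n\le q/2$. A particle at $o_n$ with $k$ children places all of them at $o_{n+1}$ if $k\le t_n$, and all of them at $(n,n+1)$ otherwise. On the teeth there is no choice. Then $\la_n=\rho^{-1}\sum_{k>t_n}k\,\pi(k)$, and
$$
\sum_n\la_n=\frac1\rho\sum_kk\,\pi(k)\cdot\#\{n:t_n<k\}=\infty\;.
$$
On the other hand, $\pi(t_n,\infty)\le\rho/t_n$ and $\EE_{o_0}Z_n=\rho^n$. So the probability that some particle ever leaves the shaft is at most $\sum_n\rho^{n+1}/t_n\le q/2$. With probability at least $q/2$ we therefore have $\wh M_n=\delta_{o_n}$ for all $n$.
\end{proof}

\subsection{Independent displacement}

Here particles do leave the shaft. We compensate for the loss by using the offspring distributions which grow fastest at the current population size on the shaft, and those which grow slowest on the teeth.

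\begin{lem} \label{lem:affine}
Let $\Phi$ be concave on $[0,1]$ with $\Phi(0)=0$, and let $0<z\le1/2$. Then
$$
\Phi(y)\le\frac{\Phi(z)}z\,y+\min\bigl\{2\Phi(z/2)-\Phi(z),\;2\Phi(z)-\Phi(2z)\bigr\}\qquad\forall\,y\in[0,1]\;.
$$
\end{lem}

\begin{proof}
The concave function $H(y)=\Phi(y)-y\,\Phi(z)/z$ vanishes at $0$ and at $z$. So it is non-negative on $[0,z]$, and non-positive and non-increasing on $[z,1]$. The two terms in the minimum are $2H(z/2)\ge0$ and $-H(2z)\ge0$, which settles the case $y\ge z$. For $y\le z$, concavity gives $2H(z/2)\ge H(y)+H(z-y)\ge H(y)$ and $0=2H(z)\ge H(y)+H(2z-y)\ge H(y)+H(2z)$.
\end{proof}

\begin{prp} \label{prp:ind}
Suppose that $1<\ol\pi<\infty$ for all $\pi\in\Pf$, that $R=\sup_{\pi\in\Pf}\ol\pi<\infty$, and that \eqref{LC} fails. Then there is a comb chain with independent displacement and with offspring distributions in $\Pf$ which satisfies \eqref{eq:comb}.
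\end{prp}

\begin{proof}
The functions $\Phi_\pi(y)=1-\sum_k\pi(k)(1-y)^k$ on $[0,1]$ are increasing, concave and $R$-Lipschitz, with $\Phi_\pi(0)=0$ and $\Phi_\pi'(0)=\ol\pi$. Hence
$$
a^+(y)=\sup_{\pi\in\Pf}\Phi_\pi(y)/y\;,\qquad a^-(y)=\inf_{\pi\in\Pf}\Phi_\pi(y)/y
$$
are continuous and non-increasing on $(0,1]$, with values in $[0,R]$, and $a^+(0+)=R>1$. Since $1-\Lc_\pi(s)=\Phi_\pi(1-e^{-s})$, the failure of \eqref{LC} means that
\begin{equation} \label{eq:div}
\int_0^1\bigl(a^+(y)-a^-(y)\bigr)\,\frac{dy}y=\infty\;.
\end{equation}

\smallskip
\emph{Step 1. Construction.} Fix $c\in(0,1/2]$ and $y_*\in(0,1/2)$ such that
$$
q=\frac1{(1-c)\,a^+(y_*)}<1\;.
$$
We start from a number $y_0\in(0,y_*]$, to be chosen in Step 2. Given $y_n\in(0,y_*]$, the intermediate value theorem provides $z_n\in(0,y_n)$ with $z_n\,a^+(z_n)=y_n$. We write $a_n^\pm=a^\pm(z_n)$ and put
$$
\la_n=c\,\bigl(1-a_n^-/a_n^+\bigr)\;,\qquad y_{n+1}=z_n/(1-\la_n)\;.
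$$
Then
\begin{equation} \label{eq:scale}
\frac{y_{n+1}}{y_n}=\frac1{(1-\la_n)\,a_n^+}\le q\;,\qquad
\frac1R\le\frac{z_{n+1}}{z_n}=\frac1{(1-\la_n)\,a_{n+1}^+}\le q\;.
\end{equation}
Choose $\pi_n^\pm\in\Pf$ such that the functions $\Phi_n^\pm=\Phi_{\pi_n^\pm}$ satisfy
$$
\Phi_n^+(z_n)\ge z_na_n^+-z_n^3\;,\qquad\Phi_n^-(z_n)\le z_na_n^-+z_n^3\;.
$$
Our comb chain has independent displacement, exit probabilities $\la_n$, and the offspring distributions $\pi_n^+$ at $o_n$ and $\pi_n^-$ at all points $(j,n)$.

By monotonicity and \eqref{eq:scale}, the part of the integral \eqref{eq:div} over $[z_{n+1},z_n]$ is at most
$$
(a_{n+1}^+-a_n^-)\log R\le\bigl(R\la_n/c+a_{n+1}^+-a_n^+\bigr)\log R\;.
$$
The differences $a_{n+1}^+-a_n^+$ have a finite sum. Therefore $\sum_n\la_n=\infty$.

\smallskip
\emph{Step 2. Affine bounds.} We apply Lemma \ref{lem:affine} at $z=z_n$, using the first term of the minimum for $\Phi_n^+$ and the second one for $\Phi_n^-$. For all $y\in[0,1]$,
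\begin{align*}
\Phi_n^+(y)&\le a_n^+\,y+z_n\bigl(a^+(z_n/2)-a^+(z_n)\bigr)+z_n^3\;,\\
\Phi_n^-(y)&\le a_n^-\,y+2z_n\bigl(a^-(z_n)-a^-(2z_n)\bigr)+z_n^2+2z_n^3\;.
\end{align*}
Thus, for all $y,y'\in[0,1]$,
\begin{equation} \label{eq:aff}
\Phi_n^+(y)+\Phi_n^-(y')\le a_n^+\,y+a_n^-\,y'+z_ne_n\;,
\end{equation}
where
$$
e_n=\bigl(a^+(z_n/2)-a^+(z_n)\bigr)+2\bigl(a^-(z_n)-a^-(2z_n)\bigr)+3z_n\;.
$$
By \eqref{eq:scale} the intervals $[z_n/2,2z_n]\subset(0,2y_0]$ cover each point at most $K$ times, where $K$ depends only on $q$. The variation of the bounded monotone functions $a^\pm$ on $(0,2y_0]$ tends to $0$ with $y_0$, and so does $\sum_nz_n\le y_0/(1-q)$. Hence we can fix $y_0$ so that
$$
\sum_ne_n\le\frac1{16}\;,\qquad\text{and then also}\qquad\prod_n(1-z_n^2)\ge\frac12\;.
$$

\smallskip
\emph{Step 3. The share of the shaft.} Fix $n$, and mark the particles of level $n$ independently, with probability $u_n$ on the shaft and $v_n$ on the teeth. For $k<n$ put
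$$
u_k=\Phi_k^+\bigl((1-\la_k)\,u_{k+1}+\la_k\,v_{k+1}\bigr)\;,\qquad v_k=\Phi_k^-(v_{k+1})\;.
$$
Then $u_k$ and $v_k$ are the probabilities that a particle at $o_k$, resp. at a point $(j,k)$, has a marked descendant. Write $B_n=M_n(o_n)$.

First let $u_n=y_n$ and $v_n=0$, so that all $v_k$ vanish. If $u_{k+1}\ge\tau y_{k+1}$ with $0\le\tau\le1$, then concavity gives
$$
u_k\ge\Phi_k^+(\tau z_k)\ge\tau\,(y_k-z_k^3)\ge\tau\,(1-z_k^2)\,y_k\;.
$$
Hence $u_0\ge y_0/2$, that is,
\begin{equation} \label{eq:lower}
\EE_{o_0}\bigl(1-(1-y_n)^{B_n}\bigr)\ge y_0/2\;.
\end{equation}

Next let $u_n=v_n=y_n/32$. Since $c\le1/2$, we have $\la_ka_k^++a_k^-\le(1-\la_k)\,a_k^+=y_k/y_{k+1}$. So \eqref{eq:aff} and $z_k\le y_k$ give
$$
\frac{u_k+v_k}{y_k}\le\frac{u_{k+1}+v_{k+1}}{y_{k+1}}+e_k\;.
$$
Hence $u_0\le y_0\,(1/16+1/16)$, that is,
\begin{equation} \label{eq:upper}
\EE_{o_0}\bigl(1-(1-y_n/32)^{Z_n}\bigr)\le y_0/8\;.
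\end{equation}

Finally, we have the pointwise inequality
$$
1-(1-y_n)^{B_n}\le32\,\wh M_n(o_n)+2\bigl(1-(1-y_n/32)^{Z_n}\bigr)\;.
$$
Indeed, if $y_nZ_n\le32$, then the left-hand side is at most $y_nB_n\le32\,\wh M_n(o_n)$. Otherwise the last term is at least $2(1-e^{-1})>1$. Taking expectations and using \eqref{eq:lower} and \eqref{eq:upper}, we obtain $\EE_{o_0}\wh M_n(o_n)\ge y_0/128$ for all $n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Both conditions are sufficient by Theorem \ref{thm:conv}. For the converse, note that $\wh M_n=0$ eventually off $\Sv$. So almost sure convergence on $\Sv$ would imply convergence of $\EE\wh M_n$. By Proposition \ref{prp:comb} it is therefore enough to find a comb chain of the required kind with bounded means which satisfies \eqref{eq:comb}.

Suppose that \eqref{LC} fails. If all members of $\Pf$ have the same mean, we apply Proposition \ref{prp:ind} to $\Pf$. Otherwise we apply it to two members of $\Pf$ with different means, which violate \eqref{LC} by Lemma \ref{lem:cond}(ii). This proves (II).

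Suppose that \eqref{WL} fails. If \eqref{LC} fails as well, we use the chain just constructed. If \eqref{LC} holds, then by Lemma \ref{lem:cond}(iii) no member of $\Pf$ satisfies the $L\log L$ condition, and we apply Proposition \ref{prp:dep} to any one of them. This proves (I). \qed

\section{Branching random walks on groups} \label{sec:groups}

\subsection{Convergence compactifications}

Let the state space be a countable group $\Gamma$. A \emph{branching random walk} is a branching Markov chain for which $\Pi_x$ is the left translate by $x$ of one distribution $\Pi\in\Prob(\Ms)$. Let $\rho$ be its mean number of children. The underlying chain is the random walk with step distribution $\mu=\rho^{-1}\sum_m\Pi(m)\,m$. The positions of the children may depend on their number in any way. We make the following assumption on a compactification $\ol\Gamma=\Gamma\cup\p\Gamma$.
\begin{equation} \label{CP} \tag{CP}
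\cond{The left action of $\Gamma$ extends to an action on $\ol\Gamma$ by homeomorphisms, with no finite orbit in $\p\Gamma$. Whenever $g_n\to\xi\in\p\Gamma$ and $g_n^{-1}\to\eta\in\p\Gamma$, the maps $g_n$ converge to $\xi$ uniformly on compact subsets of $\p\Gamma\setminus\{\eta\}$.}
\end{equation}
The standard examples are the Gromov compactification of a non-elementary hyperbolic group, and the end and Floyd compactifications of a finitely generated group when the boundary is infinite, see \textsc{Woess} \cite{W93} and \textsc{Karlsson} \cite{Ka}. All these groups are non-amenable.

\begin{thm} \label{thm:groups}
Let $\Gamma$ be a non-amenable group with a compactification satisfying \eqref{CP}. Consider a branching random walk on $\Gamma$ such that $1<\rho<\infty$ and $\supp\mu$ generates $\Gamma$ as a semigroup. Then almost surely on $\Sv$ the empirical distributions converge weak* to a probability measure on $\p\Gamma$.
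\end{thm}

We shall see that, given the population sizes, the empirical distributions follow in mean a random walk whose step distributions tend to $\mu$. The errors need not be summable, and this is why the geometry is needed.

\subsection{Random walks with varying steps}

The next proof adapts the martingale argument of \textsc{Furstenberg} \cite{Fu}, used by \textsc{Woess} \cite{W93} for identically distributed steps. We also need the theorem of \textsc{Kesten} \cite{Ke}: if the support of a symmetric probability measure on $\Gamma$ generates a non-amenable subgroup, then its convolution operator on $\ell^2(\Gamma)$ has norm less than $1$.

\begin{prp} \label{prp:walk}
Let $\Gamma$, $\ol\Gamma$ and $\mu$ be as in Theorem \ref{thm:groups}, and let $\mu_n\in\Prob(\Gamma)$ satisfy $\|\mu_n-\mu\|\to0$. If $g_n$ are independent with laws $\mu_n$, then $X_n=g_0g_1\cdots g_{n-1}$ converges almost surely to a point of $\p\Gamma$.
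\end{prp}

\begin{proof}
Choose $d\ge1$ such that $\supp\mu^{*d}$ contains the identity. The sets $A_k=\supp\mu^{*kd}$ increase to a semigroup $H$, which is in fact a subgroup of finite index. Indeed, let $g\in H$ be a product of $j$ elements of $\supp\mu$, with $d\,|\,j$, and let $g^{-1}$ be a product of $i$ of them. Then $g^{-1}=(g^{-1}g)^{d-1}g^{-1}$ is a product of $id+j(d-1)$ of them, and so belongs to $H$. Further, for a fixed $h\in\supp\mu$ every $g\in\Gamma$ satisfies $gh^j\in H$ for some $0\le j<d$.

\smallskip
\emph{Step 1. Transience.} As $H$ is non-amenable, some $A_k$ generates a non-amenable subgroup. The convolution of $\mu^{*kd}$ with its reflection is symmetric, and its support contains $A_k$. So by Kesten's theorem the convolution operator of $\mu^{*kd}$ has norm less than $1$. The operator norm is dominated by the total variation norm. Hence the operator norms of $\mu_n*\dots*\mu_{n+kd-1}$ are eventually bounded by a constant less than $1$. Thus $\Pb(X_n=g)$ decays exponentially for each $g$, and almost surely all limit points of $(X_n)$ lie in $\p\Gamma$.

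\smallskip
\emph{Step 2. Boundary measures.} Fix $\xi_0\in\p\Gamma$. By a diagonal argument there is a sequence $N_j\to\infty$ such that the weak* limits $\nu_n=\lim_j\mu_n*\dots*\mu_{N_j}*\delta_{\xi_0}$ exist for all $n$. They satisfy $\nu_n=\mu_n*\nu_{n+1}$. Let $\Ns\subset\Prob(\p\Gamma)$ be the compact set of limit points of $(\nu_n)$. Since $\mu_n\to\mu$, each $\nu\in\Ns$ has the form $\mu*\nu'$ with $\nu'\in\Ns$.

We claim that the measures in $\Ns$ have no atoms. The upper semicontinuous function $(\nu,\xi)\mapsto\nu\{\xi\}$ on $\Ns\times\p\Gamma$ attains its maximum $\alpha$ at some pair $(\nu,\xi)$. Suppose that $\alpha>0$. For each $k$ we can write $\nu=\mu^{*kd}*\nu'$ with $\nu'\in\Ns$, so that
$$
\alpha=\sum_g\mu^{*kd}(g)\,\nu'\{g^{-1}\xi\}\;.
$$
By maximality, $\nu'\{g^{-1}\xi\}=\alpha$ for all $g\in A_k$. So $A_k^{-1}\xi$ has at most $1/\alpha$ points, for every $k$. Then $H\xi$, and hence $\Gamma\xi$, is finite, contrary to \eqref{CP}.

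\smallskip
\emph{Step 3. Convergence.} For $\ph\in C(\p\Gamma)$ the sequence $\langle X_n\nu_n,\ph\rangle$ is a bounded martingale. So $X_n\nu_n$ almost surely has a weak* limit $\nu_\infty$. Let $\xi$ be a limit point of $(X_n)$. Along a subsequence we have $X_n\to\xi$, $X_n^{-1}\to\eta\in\p\Gamma$ and $\nu_n\to\nu\in\Ns$. Given $\delta>0$, choose an open neighbourhood $U$ of $\eta$ in $\p\Gamma$ with $\nu(\ol U)<\delta$. Along the subsequence, $\nu_n(U)<\delta$ eventually, and the maps $X_n$ converge to $\xi$ uniformly off $U$. Since $\delta$ is arbitrary, $\nu_\infty=\delta_\xi$. Thus $(X_n)$ has only one limit point.
\end{proof}

\subsection{Proof of Theorem \ref{thm:groups}}

We construct the branching random walk from one sequence $Y_1,Y_2,\dots$ of independent $\Pi$-distributed populations. Put $T_0=0$ and $T_{n+1}=T_n+Z_n$. List the particles of $M_n$ as $x_{n,1},\dots,x_{n,Z_n}$ by a fixed rule, and let
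$$
M_{n+1}=\sum_{i=1}^{Z_n}x_{n,i}\,Y_{T_n+i}\;.
$$
Thus step $n$ uses the \emph{block} $(Y_{T_n+1},\dots,Y_{T_{n+1}})$. Let $V_n$ be the sum of this block, so that $\|V_n\|=Z_{n+1}$.

Put $\Sigma_T=Y_1+\dots+Y_T$. By the strong law of large numbers, almost surely $\Sigma_T/T\to\rho\mu$ pointwise and $\|\Sigma_T\|/T\to\rho$. On $\Sv$ we have $T_n\to\infty$, and the identity $T_{n+1}=Z_0+\|\Sigma_{T_n}\|$ shows that $T_{n+1}/T_n\to\rho$. Hence $V_n/T_n=(\Sigma_{T_{n+1}}-\Sigma_{T_n})/T_n$ tends to $(\rho-1)\rho\mu$, pointwise and in mass. As $\rho>1$, it follows that $\wh V_n\to\mu$ pointwise, almost surely on $\Sv$.

Now condition on the sequence of sizes $\Zb=(Z_n)$, which determines $\Sv$. On $\Sv$ the measures $\mu_n=\EE(\wh V_n\,|\,\Zb)$ are probability measures. They converge pointwise to $\mu$ almost surely, by bounded convergence for conditional expectations. Therefore $\|\mu_n-\mu\|\to0$ almost surely on $\Sv$.

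Prescribing $Z_0,\dots,Z_N$ fixes the positions of the first $N$ blocks and the total size of each of them, and puts no constraint on the later $Y_i$. The later sizes depend only on these later $Y_i$. So, given $\Zb$, the blocks are independent, and the $n$-th one consists of $Z_n$ independent $\Pi$-distributed populations conditioned to have total size $Z_{n+1}$. By symmetry each of its members has conditional expectation $(Z_{n+1}/Z_n)\,\mu_n$. Since $M_0,\dots,M_n$ depend only on the earlier blocks, on $\Sv$ we get
$$
\EE\bigl(\wh M_{n+1}\,|\,\Zb,M_0,\dots,M_n\bigr)=\wh M_n*\mu_n\;.
$$

Thus, for almost every $\Zb$ in $\Sv$, Lemma \ref{lem:conv} applies under the conditional law, with $\Delta_n=0$ and with $P_n$ the operator of the random walk step $\mu_n$. By Proposition \ref{prp:walk}, applied to the shifts of $(\mu_n)$, the associated chain converges to $\p\Gamma$ from any starting time and point. Hence $\langle\wh M_n,\ph\rangle$ converges for each $\ph\in C(\ol\Gamma)$, and $\wh M_n(g)\to0$ for each $g\in\Gamma$, almost surely. Separability of $C(\ol\Gamma)$ completes the proof. \qed

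\end{document}
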